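\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{sbrem}[subsubsection]{Remark}
\newtheorem{sbpara}[subsubsection]{}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dc}{\check{D}}
\newcommand{\Ec}{\check{E}}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\toric}{\mathrm{toric}}
\newcommand{\SL}{\mathrm{SL}}
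\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Spaces of degenerating mixed Hodge structures:\\
Extended period domains and discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato, Nakayama and Usui proved that the extended period domain $\Gamma\bs D_\Sig$ of an algebraic group $G$ is a Hausdorff log manifold, and a moduli space of $G$-log mixed Hodge structures, when $\Gamma$ is a neat subgroup of the commutator group $G'(\Q)$ which preserves a lattice. We prove this for every neat discrete subgroup of $G'(\R)$, with no rational structure on $G$. For subgroups of $G(\Q)$ which preserve a lattice, we replace the hypothesis $\Gamma\subset G'(\Q)$ by properness of the action on $D$. For arbitrary subgroups of $G(\R)$, we show that properness on $D$ is not enough.
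\end{abstract}

\section*{Contents}

\noindent \S0. Introduction

\noindent \S\ref{s:seq}. Degenerating sequences in the period domain

\noindent \S\ref{s:fin}. The finiteness theorem

\noindent \S\ref{s:nilp}. The space of nilpotent orbits

\noindent References

\setcounter{section}{-1}
\section{Introduction}

Let $D$ be a period domain of $G$-mixed Hodge structures, and let $\Sig$ be a weak fan which is strongly compatible with a group $\Gamma$. The main theorem of Kato--Nakayama--Usui on the space of nilpotent orbits (\cite{KNU} Theorem 4.6.1) says that $\Gamma$ acts properly on $D^\sharp_\Sig$, that $\Gamma\bs D_\Sig$ is Hausdorff, and that $\Gamma\bs D_\Sig$ is a log manifold if $\Gamma$ is neat. It makes two assumptions on $\Gamma$. The first is that $G$ is defined over $\Q$ and $\Gamma$ is \emph{semi-arithmetic}, that is, contained in an arithmetic group. The second is that $\Gamma$ lies in $G'=[G,G]$.

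An obvious necessary condition for the theorem is that $\Gamma$ act properly on $D$. We determine what becomes of the two assumptions once this condition is imposed.

\medskip

(1) \emph{The theorem holds for every discrete subgroup $\Gamma$ of $G'(\R)$, where $G$ need only be defined over $\R$.} For subgroups of $G'(\R)$, discreteness is equivalent to properness on $D$.

(2) \emph{The theorem holds for every semi-arithmetic subgroup of $G(\Q)$ which acts properly on $D$.}

(3) \emph{The two assumptions cannot be dropped together.} There are a neat subgroup $\Gamma$ of $G(\R)$ acting properly on $D$, and a strongly compatible fan $\Sig$, such that $\Gamma\bs D_\Sig$ is not Hausdorff.

\medskip

Statements (1) and (2) are contained in Theorem \ref{main}, and (3) is Proposition \ref{counter}. In both (1) and (2) we also obtain the moduli interpretation of $\Gamma\bs D_\Sig$ (Theorem \ref{moduli}), which extends \cite{KNU} Theorem 4.12.2.

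The earlier versions of the theorem, by Kato--Usui \cite{KU}, Kato--Nakayama--Usui \cite{KNU3} and Kerr--Pearlstein \cite{KP}, concern subgroups of arithmetic groups. So do the completions of period maps by Deng--Robles \cite{DR} and Deng--Tsimerman \cite{DT}. In \cite{KU} and \cite{KNU}, properness is imported from reduction theory through the spaces $D_{\mathrm{BS}}$ and $D_{\SL(2)}$. The real versions of these two spaces can have non-Hausdorff quotients (\cite{KNU} 4.14.7), and we make no claim about them. The closest non-arithmetic result known to us is the toroidal compactification of ball quotients of finite volume, by Hummel--Schroeder \cite{HS} and Mok \cite{Mok}, where the real rank is one.

In Section \ref{s:seq}, we rescale a sequence in $D$ which tends to a nilpotent orbit. In Section \ref{s:fin}, we show that if elements $\gamma_\la$ of a discrete group carry one such sequence to another, then a subsequence of $(\gamma_\la)$ is constant. The Zassenhaus lemma attaches to the two sets of monodromy logarithms a discrete nilpotent Lie ring. This ring varies with $\la$, but it can take the place of the integral lattice in an argument of the type of Cattani--Deligne--Kaplan \cite{CDK}. In Section \ref{s:nilp}, we deduce the properties of $\Gamma\bs D_\Sig$.

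\section{Degenerating sequences in the period domain}\label{s:seq}

\subsection{The period domain and nilpotent orbits}

\begin{sbpara}\label{setting}
Let $G$ be a linear algebraic group over $\R$, with unipotent radical $G_u$, reductive quotient $G_\red$ and Lie algebra $\fg$. Let $D=D(G,h_0)\subset\Dc$ be the period domain of an $\R$-polarizable $h_0:S_{\C/\R}\to G_\red$ (\cite{KNU} 1.5.2, 4.14.1). A group over $\Q$ has the same $D$ and $\Dc$ as its extension to $\R$.

Every representation $V$ of $G$ has a $G$-stable weight filtration $W$. The manifold $\Dc$ is homogeneous under $G(\C)$, and a point $F\in\Dc$ gives a Hodge filtration on every $V_\C$. The points which make every $V$ a mixed Hodge structure (MHS) form a union of open $G(\R)G_u(\C)$-orbits, and $D$ is one of these orbits (\cite{KNU} 1.1.4, 1.4.3).

We write $gv$ for the adjoint action and $F^p$ for $F^p\fg_\C$. We fix a norm on $\fg_\C$, with distance $d$. The interior of a cone means its relative interior.
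\end{sbpara}

\begin{sbpara}\label{G1}
Let $G^1\subset G(\R)$ be the intersection of the kernels of $|\chi|$, for all characters $\chi:G\to\mathbf G_m$ over $\R$. It contains $G'(\R)$, and $G^1/G'(\R)$ is compact because $G_u\subset G'$.

\emph{The group $G^1$ acts properly on $D$.} Indeed, there is a continuous equivariant map $D\to D_\red\times\spl(W)$, whose second component is the canonical splitting $\spl_W$ (\cite{KNU} 1.3.6). The group $G'_\red(\R)$ acts properly on $D_\red$ by $\R$-polarizability (\cite{KNU} 1.5.6), and $\spl(W)$ is a $G_u(\R)$-torsor. Hence $G'(\R)$ acts properly, and so does $G^1$.
\end{sbpara}

\begin{sbpara}\label{facts}
Let $(N_s)_{s\in S}$ be a finite family of commuting nilpotent elements of $\Lie(G')$. Zeros and linear relations are allowed. The family, or the cone it spans, \emph{generates a nilpotent orbit} with $F\in\Dc$ if the following hold: $N_s\in F^{-1}$ for all $s$; $\exp(i\sum y_sN_s)F\in D$ when all $y_s\gg0$; and each element of the cone has a relative monodromy filtration with respect to $W$ on each $V$.

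In this situation we use the following facts. They involve only the real structure.

\smallskip

(N1) The relative monodromy filtration $M$ of $\sum y_sN_s$ is independent of the $y_s>0$. We have $N_s\in M_{-2}\fg$, and $V\mapsto(V,M,F)$ is an exact $\otimes$-functor to real MHS. See \cite{Sc}, \cite{CK}, \cite{Kas}, and \cite{KNU} 4.1.5, 4.5.1.

(N2) There is $\delta\in M_{-2}\fg$ such that $M$ and $\hat F=e^{-i\delta}F$ define an $\R$-split MHS, and this construction is functorial in MHS (\cite{CKS} (2.20)). In particular, a real element of $M_{-2}\fg\cap F^{-1}$ is of type $(-1,-1)$ for $(M,\hat F)$. Let $\tau:\mathbf G_m\to G$ be the weight grading of $(M,\hat F)$, so that $\tau(\rho)$ acts by $\rho^k$ in weight $k$. Then $\tau(\rho)N_s=\rho^{-2}N_s$, and $\tau(\rho)F\to\hat F$ as $\rho\to\infty$.

(N3) For $N=\sum y_sN_s$ with all $y_s>0$, we have $e^{iN}\hat F\in D$. In fact, this point gives an MHS on every $V$, by \cite{CKS} (3.12) applied to $\mathrm{gr}^WV$. It is the limit of $\tau(\sqrt y)e^{iyN}F\in D$ as $y\to\infty$, so its open orbit is $D$.

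\smallskip

In Section \ref{ss:moduli} we also use the following criterion (\cite{KNU} Propositions A.2 and 4.1.4).

\smallskip

(N4) Let $\sig$ be a cone which generates a nilpotent orbit with some point. If $\sig\subset F^{-1}$, and if one interior element of $\sig$ generates a nilpotent orbit with $F$, then so does $\sig$.
\end{sbpara}

\begin{sblem}\label{contract}
Let $(N,F)$ generate a nilpotent orbit. Let $F_\la\to F$ in $\Dc$ and $\rho_\la\to\infty$. If $d(N,F_\la^{-1})=O(\rho_\la^{-r})$ for every $r$, then $\tau(\rho_\la)F_\la\to\hat F$.
\end{sblem}

\begin{proof}
Write $\fg_\C=\mathfrak z\oplus\mathfrak c\oplus F^0$, where $\mathfrak z\subset\Ker(\ad N)$ and $\mathfrak z+F^0=\Ker(\ad N)+F^0$. Then $F_\la=\exp(Z_\la)\exp(X_\la)F$, with $Z_\la\in\mathfrak z$ and $X_\la\in\mathfrak c$ tending to $0$.

The morphism of MHS $\ad N:\fg\to\fg(-1)$ is strict, so it induces an injection $\mathfrak c\to\fg_\C/F^{-1}$. Since
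$$\exp(-X_\la)\exp(-Z_\la)N=N+[N,X_\la]+O(|X_\la|^2),$$
we get $|X_\la|=O(d(N,F_\la^{-1}))$. Hence $\tau(\rho_\la)X_\la\to0$. An element commuting with $N$ preserves $M$, so $Z_\la\in M_0\fg_\C$ and $\tau(\rho_\la)Z_\la\to0$. Finally $\tau(\rho_\la)F\to\hat F$.
\end{proof}

Fix a faithful representation $V$ and put
$$\beta(F)=\sum_{|p|,|q|\le n}\dim\bigl(F^pV_\C\cap\overline{F^qV_\C}\bigr),$$
where $n$ bounds the absolute values of the indices at which the Hodge filtration jumps. The function $\beta$ on $\Dc$ is $G(\R)$-invariant. These dimensions were used by Penacchio \cite{Pe} to measure the failure of an MHS to split.

\begin{sblem}\label{beta}
Let $\eta\in\fg$ be of type $(-1,-1)$ for $(M,\hat F)$. Then $\beta(e^{i\eta}\hat F)\le\beta(\hat F)$, with equality only if $\eta=0$.
\end{sblem}

\begin{proof}
Let $V_\C=\bigoplus I^{a,b}$ be the bigrading of $(M,\hat F)$. All the subspaces involved decompose according to $k=a-b$. Fix $k$ and put $A_p=\bigoplus_{a\ge p}I^{a,a-k}$. We have to compare $e^{i\eta}A_p\cap e^{-i\eta}A_{q+k}$ with $A_p\cap A_{q+k}$. The $A_p$ are nested, so the second space has the larger dimension. Equality for $p=q+k$ gives $e^{2i\eta}A_p=A_p$. Then $\eta A_p\subset A_p$, and therefore $\eta I^{p,q}=0$.
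\end{proof}

\subsection{Degenerating sequences and their rescaling}

Sequences are indexed by $\la\in\N$. We often omit this index.

\begin{sbpara}\label{deg}
Let $e_1,\dots,e_n$ generate a nilpotent orbit with $F$. A \emph{degenerating sequence} for $(e_k)$ is a sequence in $\Dc$ presented as
$$x_\la=\exp(iY_\la)F_\la,\qquad Y_\la=\textstyle\sum_kc_{\la,k}e_k,$$
where $F_\la\to F$, the real numbers $c_{\la,k}$ tend to $\infty$, and
$$d(e_k,F_\la^{-1})=O(c_{\la,k}^{-r})\quad\text{for all }k\text{ and }r.$$
These conditions are preserved if $F_\la$ is replaced by $\exp(b_\la)F_\la$, for a convergent sequence $b_\la$ in $\sum\C e_k$.
\end{sbpara}

The next lemma is a form of the choice of bases in \cite{KU} Section 6.3.

\begin{sblem}\label{basis}
Let $c$ be a sequence in $\R^n$ all of whose coordinates tend to $\infty$. After passing to a subsequence, we can write
$$c=\textstyle\sum_{s\in S}y_sn_s+b,\qquad S=S_1\sqcup\dots\sqcup S_m,$$
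with constant vectors $n_s\in\N^n$ and a convergent sequence $b$, so that the following holds.

$(*)$ There are sequences $T_1,\dots,T_m$, $T_{m+1}=1$ with $T_j/T_{j+1}\to\infty$, such that $y_s/T_j\to a_s>0$ for $s\in S_j$. For each $j$, the numbers $a_s$ $(s\in S_j)$ are linearly independent over $\Q$.
\end{sblem}

\begin{proof}
We construct rational subspaces $0=A_0\subset A_1\subset\cdots$ of $\R^n$. If $c$ is bounded modulo $A_{j-1}$, we stop. Otherwise let $T_j$ be its norm in $\R^n/A_{j-1}$. We may assume that $T_j\to\infty$ and that $c/T_j$ has a limit $\alpha\ne0$ in this quotient. Let $A_j/A_{j-1}$ be the smallest rational subspace containing $\alpha$.

The image of $\R^n_{\ge0}$ meets $A_j/A_{j-1}$ in a rational polyhedral cone containing $\alpha$. By minimality, this cone is a neighborhood of $\alpha$ in $A_j/A_{j-1}$. So there are $n_s\in\N^n$ $(s\in S_j)$ giving a basis of $A_j/A_{j-1}$ in which $\alpha$ has positive coordinates $a_s$. Minimality also shows that the $a_s$ are independent over $\Q$. Since $\alpha\in A_j/A_{j-1}$, the norm of $c$ modulo $A_j$ is $o(T_j)$. When the process stops at $A_m$, take $b$ in a fixed complement of $A_m$, and pass to a subsequence on which it converges.
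\end{proof}

\begin{sbpara}\label{graded}
Apply Lemma \ref{basis} to the coefficients of a degenerating sequence. Put $N_s=\sum_kn_{s,k}e_k$ and absorb $\exp(i\sum b_ke_k)$ into $F_\la$. We obtain
$$x_\la=\exp\bigl(i\textstyle\sum_{s\in S}y_sN_s\bigr)F_\la.$$
Every coordinate of $\sum n_s$ is positive, and $n_{s,k}>0$ implies $c_k\ge y_s-O(1)$. Hence this is a degenerating sequence for $(N_s)$. A degenerating sequence satisfying $(*)$ will be called \emph{graded}.

For a graded sequence, we define points $F_{(j)}$ which generate nilpotent orbits with $(N_s)_{s\in S_{\le j}}$. Put $F_{(m)}=\lim F_\la$. Given $F_{(j)}$ with $j\ge1$, let $M^{(j)}$, $\hat F_{(j)}$ and $\tau_j$ be as in \ref{facts}, and put
$$F_{(j-1)}=\exp\bigl(i\textstyle\sum_{s\in S_j}a_sN_s\bigr)\hat F_{(j)}.$$
By (N3) the construction continues, and $F_{(0)}\in D$. Define sequences
$$\rho_j=\sqrt{T_j/T_{j+1}},\qquad g_{m+1}=1,\qquad g_j=\tau_j(\rho_j)g_{j+1}\in G(\R),$$
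$$\Phi_j=\exp\bigl(i\textstyle\sum_{s\in S_{>j}}y_sN_s\bigr)F_\la\qquad(0\le j\le m).$$
Thus $\Phi_0=x_\la$ and $\Phi_m=F_\la$.

A sequence of numbers is \emph{$j$-negligible} if it is $O(T_j^{-r})$ for every $r$. A sequence in $G(\C)$ is \emph{$j$-moderate} if it and its inverse are $O(T_j^r)$ for some $r$, in a faithful representation. For $k\ge j$, both $g_k$ and $\exp(i\sum_{s\in S_k}y_sN_s)$ are $j$-moderate. If $d(v,\Phi^p)$ is $j$-negligible and $g$ is $j$-moderate, then $d(gv,(g\Phi)^p)$ is $j$-negligible. We use this without further mention.
\end{sbpara}

The following is a variant of \cite{KNU} Proposition 4.5.14.

\begin{sbprop}\label{rescale}
For a graded sequence, the following hold.

$(1)$ $T_jg_jN_s=N_s$ for $s\in S_{\le j}$, and $g_1N_s\to0$ for all $s\in S$.

$(2)$ $g_{j+1}\Phi_j\to F_{(j)}$ for $0\le j\le m$, and $g_j\Phi_j\to\hat F_{(j)}$ for $1\le j\le m$.

In particular, every degenerating sequence lies in $D$ for large $\la$.
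\end{sbprop}

\begin{proof}
(1) The equality follows from (N2). Each $N_s$ preserves each $M^{(k)}$. For $l\ge k$, the group $\tau_l$ also preserves $M^{(k)}$, since it rescales $\sum_{s\in S_{\le k}}N_s$. Moreover $\tau_k(\rho_k)$ is bounded on $M^{(k)}_0\fg$. Hence, for $s\in S_j$,
$$g_1N_s=T_j^{-1}\tau_1(\rho_1)\cdots\tau_{j-1}(\rho_{j-1})N_s=O(T_j^{-1}).$$

(2) The first limit holds for $j=m$. Assume it for $j\ge1$, and let $N=\sum_{s\in S_{\le j}}N_s$. The distance $d(N,F_\la^{-1})$ is $j$-negligible, and by (1) so is $d(N,(g_{j+1}\Phi_j)^{-1})$. Lemma \ref{contract} gives $g_j\Phi_j\to\hat F_{(j)}$. Therefore
$$g_j\Phi_{j-1}=\exp\bigl(i\textstyle\sum_{s\in S_j}(y_s/T_j)N_s\bigr)g_j\Phi_j\to F_{(j-1)}.$$

The last assertion follows because $g_1x_\la\to F_{(0)}\in D$, and every subsequence of a degenerating sequence has a graded subsequence.
\end{proof}

\section{The finiteness theorem}\label{s:fin}

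\subsection{Statement}

Let $x_\la=\exp(iY_\la)F_\la$ and $x'_\la=\exp(iY'_\la)F'_\la$ be degenerating sequences for $(e_k)$ and $(e'_k)$. Let $\sig$ and $\sig'$ be the cones spanned by these two families.

\begin{sbthm}\label{finite}
Let $\Gamma$ be a discrete subgroup of $G^1$ containing all $\exp(e_k)$ and all $\exp(e'_k)$. Assume that $\gamma_\la x_\la=x'_\la$ with $\gamma_\la\in\Gamma$. Then the following hold on a subsequence.

$(1)$ $\gamma_\la$ is a constant $\gamma$.

$(2)$ There are interior points $u_\la$ of $\sig$ such that $\gamma u_\la$ is an interior point of $\sig'$, and such that $Y_\la-u_\la$ and $Y'_\la-\gamma u_\la$ converge.
\end{sbthm}

The proof is given in Section \ref{ss:pf}.

\subsection{Approximate Hodge classes in discrete subgroups}\label{ss:level}

In this section we fix one graded sequence, with the notation of \ref{graded}.

\begin{sbpara}\label{level}
Let $1\le j\le m+1$ and $\ell\ge1$. A sequence $v$ in the real Lie algebra $\fg$ is \emph{of level $(j,\ell)$} if
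$$T_j^\ell g_jv\ \text{ is bounded}\qquad\text{and}\qquad d(v,\Phi_{j-1}^{-\ell})\ \text{ is $j$-negligible}.$$
For $j=m+1$, this just says that $v$ is bounded.

For $s\in S_j$, the constant sequence $N_s$ is of level $(j,1)$. If $v$ is of level $(j,\ell)$, then $[N_s,v]$ is of level $(j,\ell+1)$. This follows from $[\Phi^p,\Phi^q]\subset\Phi^{p+q}$ and the fact that $v$ is bounded by a power of $T_j$.
\end{sbpara}

\begin{sblem}\label{descent}
Let $j\le m$. Let $v$ be of level $(j,\ell)$, and assume that $[N_s,v]=0$ for all $s\in S_j$. Then $v$ is of level $(j+1,\ell)$. If, in addition, the component of $T_j^\ell g_jv$ of $\tau_j$-weight $-2\ell$ tends to $0$, then $T_{j+1}^\ell g_{j+1}v\to0$.
\end{sblem}

\begin{proof}
Since $\exp(i\sum_{s\in S_j}y_sN_s)$ fixes $v$, the distance $d(v,\Phi_j^{-\ell})$ is $j$-negligible. Put $v'=T_j^\ell g_jv$ and $v''=T_{j+1}^\ell g_{j+1}v$. Then $d(v'',(g_{j+1}\Phi_j)^{-\ell})\to0$.

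As $(M^{(j)},F_{(j)})$ is an MHS, $M^{(j)}_{-2\ell-1}\fg\cap F_{(j)}^{-\ell}$ has no nonzero real element. By compactness of the unit sphere, there is $C$ such that
$$|u|\le C\Bigl(\sum_{k\ge-2\ell}|u_k|+d(u,\Phi^{-\ell})\Bigr)$$
for all $u\in\fg$ and all $\Phi$ near $F_{(j)}$. Here $u_k$ is the component of $\tau_j$-weight $k$. Apply this to $u=v''$ and $\Phi=g_{j+1}\Phi_j$. Both assertions follow from $v''_k=\rho_j^{-2\ell-k}v'_k$.
\end{proof}

\begin{sblem}\label{constant}
Let $j\le m$. Let $\eta\in\fg$ be a constant sequence of level $(j,1)$ which commutes with $N_s$ for all $s\in S_{\ge j}$. Then $\eta$ is of type $(-1,-1)$ for $(M^{(j)},\hat F_{(j)})$, and $T_jg_j\eta=\eta$.
\end{sblem}

\begin{proof}
By Lemma \ref{descent}, $\eta$ is of level $(k,1)$ for all $k\ge j$. Also $d(\eta,F_\la^{-1})$ is $j$-negligible, so $\eta\in F_{(m)}^{-1}$. Assume that $\eta\in F_{(k)}^{-1}$ and $T_{k+1}g_{k+1}\eta=\eta$ for some $k\ge j$; this is true for $k=m$. Then $T_kg_k\eta=\rho_k^2\tau_k(\rho_k)\eta$ is bounded, so $\eta\in M^{(k)}_{-2}\fg$. By (N2), $\eta$ is of type $(-1,-1)$ for $(M^{(k)},\hat F_{(k)})$. Hence $T_kg_k\eta=\eta$ and $\eta\in F_{(k-1)}^{-1}$. We conclude by downward induction on $k$.
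\end{proof}

A sequence of additive subgroups $L_\la$ of $\fg$ is \emph{uniformly discrete} if the norms of their nonzero elements have a common positive lower bound.

\begin{sblem}\label{irrational}
Let $(L_\la)$ be uniformly discrete, and let $w_{\la,s}\in L_\la$ $(s\in S_j)$ be bounded sequences with $\sum a_sw_{\la,s}\to0$. Then all $w_{\la,s}$ vanish for large $\la$.
\end{sblem}

\begin{proof}
We may assume that $w_{\la,s}$ has a limit $w_{\infty,s}$. An integral combination of these limits is a limit of elements of $L_\la$. So the limits generate a discrete subgroup of $\fg$, and a $\Z$-basis of this subgroup is independent over $\R$. Write the relation $\sum a_sw_{\infty,s}=0$ in this basis. Since the $a_s$ are independent over $\Q$, all $w_{\infty,s}$ are zero. Uniform discreteness gives the conclusion.
\end{proof}

The next proposition is modelled on \cite{CDK} Theorem 2.16 and on Schnell's treatment of it in \cite{Sn}. Here there is no fixed lattice, and the weight filtrations need not be rational.

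\begin{sbprop}\label{key}
Let $(L_\la)$ be uniformly discrete and stable under all $\ad N_s$. Let $v_\la\in L_\la$ be of level $(j,\ell)$. Then $v_\la$ is bounded, and $[N_s,v_\la]=0$ for all $s\in S_{\ge j}$ when $\la$ is large.
\end{sbprop}

\begin{proof}
We use downward induction on $j$, for all $\ell$ at once. The case $j=m+1$ is trivial. Let $j\le m$. By Lemma \ref{descent} and induction, it is enough to prove that $[N_s,v]=0$ for $s\in S_j$ and large $\la$.

Suppose this fails. The operators $\ad N_s$ commute and are nilpotent. Pass to a subsequence, apply to $v$ a suitable monomial in the $\ad N_s$ $(s\in S_j)$, and increase $\ell$ by its degree. We may then assume that, for every $\la$, the elements
$$w_s=[N_s,v]\in L_\la\qquad(s\in S_j)$$
are not all zero and commute with $N_r$ for all $r\in S_j$. They are of level $(j,\ell+1)$. By Lemma \ref{descent} and induction, they are bounded, and they commute with $N_r$ for all $r\in S_{\ge j}$ when $\la$ is large.

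Put $w=\sum_{s\in S_j}(y_s/T_j)w_s$. Then
$$\exp\bigl(-i\textstyle\sum_{s\in S_j}y_sN_s\bigr)v=v-iT_jw.$$
Hence $d(v-iT_jw,\Phi_j^{-\ell})$ is $j$-negligible, and so is $d(w,\Phi_j^{-\ell-1})$. We may assume that $T_j^\ell g_jv$ and $T_j^{\ell+1}g_jw$ have limits $v_\infty,w_\infty\in\fg$. By Proposition \ref{rescale} (2),
$$v_\infty-iw_\infty\in\hat F_{(j)}^{-\ell},\qquad w_\infty\in\hat F_{(j)}^{-\ell-1}.$$
The components of $v_\infty$ and $w_\infty$ of type $(-\ell-1,-\ell-1)$ are real, so the first relation shows that both vanish. By the second relation, the component of the real vector $w_\infty$ of weight $-2\ell-2$ is of that type. It is therefore zero.

Lemma \ref{descent}, applied successively for $j,j+1,\dots,m$, now gives $w\to0$. Thus $\sum a_sw_s\to0$, which contradicts Lemma \ref{irrational}.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}\label{ss:pf}

\begin{sbpara}\label{common}
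Apply Lemma \ref{basis} to the concatenation $(c,c')$ of the two sequences of coefficients. As in \ref{graded}, we obtain graded presentations
$$x_\la=\exp\bigl(i\textstyle\sum_{s\in S}y_sN_s\bigr)F_\la,\qquad
x'_\la=\exp\bigl(i\sum_{s\in S}y_sN'_s\bigr)F'_\la$$
with the \emph{same} $S_j$, $y_s$ and $T_j$. Some $N_s$ or $N'_s$ may be zero. All $\exp(N_s)$ and $\exp(N'_s)$ lie in $\Gamma$. We mark the objects attached to the second sequence by a prime, and we write $\gamma$ for $\gamma_\la$.

The points $\sum y_sN_s$ and $\sum y_sN'_s$ are interior to $\sig$ and $\sig'$, and they differ from $Y_\la$ and $Y'_\la$ by convergent sequences. So it is enough to show that, on a subsequence, $\gamma$ is bounded and $\gamma N_s=N'_s$ for all $s$.

For $1\le j\le m+1$, consider the following statements.

\smallskip

$(A_j)$ $\gamma N_s=N'_s$ for all $s\in S_{<j}$.

$(B_j)$ The sequence $h_j=g'_j\gamma g_j^{-1}$ is relatively compact in $G^1$.

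\smallskip

\noindent The statement $(A_1)$ is empty. Passing to subsequences freely, we prove that $(A_j)$ implies $(B_j)$, and that the two together imply $(A_{j+1})$. The statements $(A_{m+1})$ and $(B_{m+1})$ are what we need.
\end{sbpara}

\begin{sbpara}\label{AB}
Assume $(A_j)$. We have $h_j\in G^1$, because $M^{(k)}=W=M'^{(k)}$ on a one-dimensional representation, so that $\chi\circ\tau_k=\chi\circ\tau'_k$ for every character $\chi$. From $(A_j)$ and $\gamma x_\la=x'_\la$ we get
\begin{equation}\label{eq:phi}
\gamma\Phi_{j-1}=\Phi'_{j-1}.
\end{equation}
Put $N=\sum_{s\in S_{<j}}N_s$ and $N'=\sum_{s\in S_{<j}}N'_s$. Proposition \ref{rescale} (1) gives $h_jN=N'$. Hence, for every real $t$,
$$h_j\,e^{itN}g_j\Phi_{j-1}=e^{itN'}g'_j\Phi'_{j-1}.$$
The sequences $e^{itN}g_j\Phi_{j-1}$ and $e^{itN'}g'_j\Phi'_{j-1}$ converge to $e^{itN}F_{(j-1)}$ and $e^{itN'}F'_{(j-1)}$. For a fixed large $t$, these limits lie in $D$. So $(B_j)$ follows from \ref{G1}.
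\end{sbpara}

\begin{sblem}\label{zass}
Put $\xi_s=\gamma_\la^{-1}N'_s$, and let $L_\la\subset\fg$ be the Lie ring generated over $\Z$ by all $N_s$ and $\xi_s$. After omitting finitely many $\la$, both $(L_\la)$ and $(\gamma_\la L_\la)$ are uniformly discrete.
\end{sblem}

\begin{proof}
The Zassenhaus lemma (\cite{Ra} Theorem 8.16) gives a neighborhood $\Omega$ of $1$ in $G(\R)$ such that the intersection of $\Omega$ with any discrete subgroup lies in a connected nilpotent Lie subgroup. By Proposition \ref{rescale} (1) and $(B_1)$, both $g_1N_s$ and $g_1\xi_s=h_1^{-1}g'_1N'_s$ tend to $0$. Apply the lemma to $g_1\Gamma g_1^{-1}$. For large $\la$, it shows that all $\exp(N_s)$ and $\exp(\xi_s)$ lie in one connected nilpotent group. By Lie's theorem, the $N_s$ and $\xi_s$ are then simultaneously strictly triangular on $V_\C$, where $V$ is faithful.

Let $\mathfrak f$ be the free nilpotent real Lie algebra of class $\dim V$ on $2|S|$ generators, and let $\mathfrak f_\Z$ be the Lie ring they generate. The exponentials of the generators generate a lattice $\Delta$ in $\exp(\mathfrak f)$, with rational structure $\Q\mathfrak f_\Z$. Such a lattice has a subgroup of finite index whose logarithm is an additive lattice (\cite{CG} Section 5.4). So $\exp(n\mathfrak f_\Z)\subset\Delta$ for some integer $n\ge1$.

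Sending the generators to the $N_s$ and $\xi_s$, we get $\exp(nL_\la)\subset\Gamma$, and hence also $\exp(n\gamma_\la L_\la)\subset\Gamma$. The integer $n$ is independent of $\la$, and $\Gamma$ is discrete. The lemma follows.
\end{proof}

\begin{sbpara}\label{BA}
Assume $(A_j)$ and $(B_j)$ with $j\le m$, and let $s\in S_j$. The sequence $T_jg_j\xi_s=h_j^{-1}N'_s$ is bounded. The sequence $\gamma=g_j'^{-1}h_jg_j$ is $j$-moderate, so $d(\xi_s,\Phi_{j-1}^{-1})$ is $j$-negligible by \eqref{eq:phi}. Thus $\xi_s\in L_\la$ is of level $(j,1)$.

By Proposition \ref{key}, $\xi_s$ is bounded and commutes with $N_r$ for all $r\in S_{\ge j}$. As $\exp(\xi_s)\in\Gamma$, we may assume that $\xi_s$ is constant. By Lemma \ref{constant}, the element $\eta_s=\xi_s-N_s$ is of type $(-1,-1)$ for $(M^{(j)},\hat F_{(j)})$, and $T_jg_j\eta_s=\eta_s$.

Exchange the two sequences and use $\gamma_\la L_\la$. We may then also assume that $\eta'_s=N'_s-\gamma N_s=\gamma\eta_s$ is constant, is of type $(-1,-1)$ for $(M'^{(j)},\hat F'_{(j)})$, and satisfies $T_jg'_j\eta'_s=\eta'_s$. It follows that $h_j\eta_s=\eta'_s$.

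Since the $\xi_s$ commute with the $N_r$ for $r,s\in S_j$, equation \eqref{eq:phi} can be written as $\Phi'_j=\gamma\exp(-i\sum_{s\in S_j}y_s\eta_s)\Phi_j$. Applying $g'_j$, we get
$$g'_j\Phi'_j=h_j\exp\bigl(-i\textstyle\sum_{s\in S_j}(y_s/T_j)\eta_s\bigr)g_j\Phi_j.$$
We may assume that $h_j\to h\in G^1$. Put $\eta=\sum a_s\eta_s$ and $\eta'=\sum a_s\eta'_s=h\eta$. In the limit,
$$\hat F'_{(j)}=he^{-i\eta}\hat F_{(j)},\qquad \hat F_{(j)}=h^{-1}e^{i\eta'}\hat F'_{(j)}.$$
By Lemma \ref{beta}, $\beta(\hat F'_{(j)})\le\beta(\hat F_{(j)})\le\beta(\hat F'_{(j)})$. Equality holds, so $\eta=0$. Lemma \ref{irrational} gives $\eta_s=0$ for all $s\in S_j$. This is $(A_{j+1})$, and Theorem \ref{finite} is proved. \qed
\end{sbpara}

\subsection{Groups not contained in $G^1$}

Let $G_{\mathrm{ad}}$ be the quotient of $G_\red$ by its center.

\begin{sbprop}\label{finiteB}
Let $\Gamma_1$ be a discrete subgroup of $G(\R)$ which has discrete image in $G_{\mathrm{ad}}(\R)$ and contains all $\exp(e_k)$ and $\exp(e'_k)$. Let $\Gamma\subset\Gamma_1$ be a subgroup acting properly on $D$. Assume that $\gamma_\la x_\la=x'_\la$ with $\gamma_\la\in\Gamma$, and that $\spl_W(x_\la)$ and $\spl_W(x'_\la)$ are bounded. Then the conclusions of Theorem $\ref{finite}$ hold.
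\end{sbprop}

\begin{proof}
The homomorphism $S_{\C/\R}\to G_{\mathrm{ad}}$ is $\R$-polarizable (\cite{KNU} 4.10.11). The commutator subgroup of $G_{\mathrm{ad}}$ has finite index, so $G_{\mathrm{ad}}^1=G_{\mathrm{ad}}(\R)$. The images of $x_\la$ and $x'_\la$ are degenerating sequences for $G_{\mathrm{ad}}$. By Theorem \ref{finite}, we may therefore assume that $\gamma_\la=\gamma_1\kappa_\la$, with $\kappa_\la$ in the kernel $K$ of $\Gamma\to G_{\mathrm{ad}}(\R)$.

The group $K$ acts trivially on $D_\red$. The $\R$-split points of $D$ over one point of $D_\red$ form a closed $K$-stable copy of $\spl(W)$. So $K$ acts properly on $\spl(W)$. Since $\kappa_\la\spl_W(x_\la)=\gamma_1^{-1}\spl_W(x'_\la)$, the $\kappa_\la$ take finitely many values. This proves (1). For (2), apply Theorem \ref{finite} to the group $\Gamma_1\cap G^1$ and the equal sequences $\gamma x_\la$ and $x'_\la$.
\end{proof}

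\section{The space of nilpotent orbits}\label{s:nilp}

\subsection{The spaces $\Gamma\bs D_\Sig$ and $D^\sharp_\Sig$, and their properties}

\begin{sbpara}\label{hyp}
A \emph{nilpotent cone} is a cone spanned by finitely many commuting nilpotent elements of $\Lie(G')$. For a discrete subgroup $\Gamma_1$ of $G(\R)$, we call it \emph{$\Gamma_1$-rational} if these elements can be chosen with exponentials in $\Gamma_1$. A \emph{weak fan} is a nonempty set of sharp nilpotent cones, closed under taking faces, in which two cones coincide whenever they share an interior point and generate nilpotent orbits with a common $F$.

Until the end of Section \ref{ss:moduli}, we make the following assumptions.

\smallskip

(i) $\Gamma_1$ is a discrete subgroup of $G(\R)$ which satisfies at least one of:

\quad (A) $\Gamma_1\subset G^1$;

\quad (B) the image of $\Gamma_1$ in $G_{\mathrm{ad}}(\R)$ is discrete.

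(ii) $\Gamma$ is a subgroup of $\Gamma_1$ which acts properly on $D$. In case (A) this is automatic.

(iii) $\Sig$ is a $\Gamma$-stable weak fan of $\Gamma_1$-rational cones.

\smallskip

We say that $\Sig$ and $\Gamma$ are \emph{strongly compatible} if the cones are $\Gamma$-rational. In that case we take $\Gamma_1=\Gamma$.
\end{sbpara}

\begin{sbpara}\label{spaces}
We recall the constructions of \cite{KNU} Sections 4.1 and 4.2. The set $D_\Sig$ consists of the pairs $(\sig,\exp(\sig_\C)F)$ such that $\sig\in\Sig$ generates a nilpotent orbit with $F$. The set $D^\sharp_\Sig$ is defined in the same way, with $i\sig_\R$ in place of $\sig_\C$.

For $\sig\in\Sig$, put $\Gamma(\sig)=\Gamma_1\cap\exp(\sig)$. The logarithm identifies $\Gamma(\sig)^\gp=\Gamma_1\cap\exp(\sig_\R)$ with a lattice in $\sig_\R$, for which $\sig$ is rational. Let $\toric_\sig$ be the associated affine toric variety, let $P(\sig)=\operatorname{Hom}(\Gamma(\sig),\N)$, and let $\be$ be the map from $\sig_\C$ onto the torus $\sig_\C/\Gamma(\sig)^\gp$. A point of $\toric_\sig$ has the form $q=\be(a)0_\tau$, where $\tau$ is a face of $\sig$ and $0_\tau$ is the base point of the corresponding torus orbit. We call $\tau$ the face of $q$.

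In $\Ec_\sig=\toric_\sig\times\Dc$, define
\begin{align*}
\tilde E_\sig&=\{(\be(a)0_\tau,F)\mid\tau\subset F^{-1}\},\\
E_\sig&=\{(\be(a)0_\tau,F)\mid(\tau,\exp(a)F)\text{ generates a nilpotent orbit}\}.
\end{align*}
These sets carry the \emph{strong topology}: a subset is open if its preimage is open under every morphism from an analytic space to $\Ec_\sig$ with image in the given set. Their structure sheaves and log structures are restricted from $\Ec_\sig$. Let $E^\sharp_\sig\subset E_\sig$ be the subspace where $a$ can be taken in $i\sig_\R$.

Sending a point to its orbit gives maps $\varphi^\sharp_\sig:E^\sharp_\sig\to D^\sharp_\Sig$ and, in the strongly compatible case, $\varphi_\sig:E_\sig\to\Gamma\bs D_\Sig$. The targets carry the quotient topologies. A function on an open subset of $\Gamma\bs D_\Sig$ belongs to the structure sheaf, or to the log structure, if all its pullbacks do. The spaces $D^\sharp_{\Sig,[:]}$ and $D^\sharp_{\Sig,\val}$ are formed in the same way from the spaces $E^\sharp_{\sig,[:]}$ and $E^\sharp_{\sig,\val}$, which are proper and separated over $E^\sharp_\sig$ (\cite{KNU} Sections 4.3 and 4.4).
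\end{sbpara}

\begin{sbthm}\label{main}
Let $\Gamma$ and $\Sig$ be as in $\ref{hyp}$. In $(3)$--$(5)$, assume that they are strongly compatible.

$(1)$ The group $\Gamma$ acts properly on each of $D^\sharp_\Sig$, $D^\sharp_{\Sig,[:]}$ and $D^\sharp_{\Sig,\val}$. These spaces and their quotients by $\Gamma$ are Hausdorff.

$(2)$ If $\Gamma$ is torsion-free, these actions are free, and the quotient maps are local homeomorphisms.

$(3)$ $\Gamma\bs D_\Sig$ is Hausdorff.

$(4)$ For $p=(\sig,Z)\in D_\Sig$, the stabilizer $\Gamma_p$ contains $\Gamma(\sig)^\gp$ with finite index. Near $p$, the space $\Gamma\bs D_\Sig$ is the quotient of an open subset of the log manifold $\Gamma(\sig)^\gp\bs D_\sig$ by $\Gamma_p/\Gamma(\sig)^\gp$. If $\Gamma$ is neat, this finite group is trivial, so that $\Gamma\bs D_\Sig$ is a log manifold and all the maps $\Gamma(\sig)^\gp\bs D_\sig\to\Gamma\bs D_\Sig$ are local isomorphisms.

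$(5)$ If $\Gamma$ is neat, then $(\Gamma\bs D_\Sig)^{\log}$ is homeomorphic to $\Gamma\bs D^\sharp_\Sig$ over $\Gamma\bs D_\Sig$.
\end{sbthm}

Here $D_\sig$ is the space attached to the set of faces of $\sig$. Neat means that the eigenvalues of each element, in a faithful representation, generate a torsion-free group.

\begin{sbrem}
Every discrete subgroup of $G'(\R)$ satisfies (A). If $G$ comes from a group over $\Q$ and $\Gamma\subset G(\Q)$ is semi-arithmetic, take for $\Gamma_1$ an arithmetic group containing $\Gamma$. It satisfies (B), and its rational cones are the rational cones in the usual sense. This gives statements (1) and (2) of the Introduction, each of which contains \cite{KNU} Theorem 4.6.1. Assumption (ii) cannot be weakened, since it follows from conclusion (1).
\end{sbrem}

\subsection{The spaces $E_\sig$}

The local arguments in this section and the next follow the plan of \cite{KU} Chapter 7. We write $X=\Gamma\bs D_\Sig$. Statements about $X$ assume strong compatibility.

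\begin{sbpara}\label{elem}
The following maps commute with the maps to $X$ and are strict for the log structures. We call them \emph{elementary}.

\smallskip

(E1) The action $a\cdot(q,F)=(\be(a)q,\exp(-a)F)$ of $\sig_\C$ on $E_\sig$.

(E2) The isomorphism $E_\sig\to E_{\gamma\sig}$ induced by $\gamma\in\Gamma$.

(E3) For a face $\tau$ of $\sig$, the map $E_\tau\times B\to E_\sig$, $(w,b)\mapsto b\cdot w$. Here $B\subset\sig_\C$ is spanned by a complement of $\Gamma(\tau)^\gp$ in $\Gamma(\sig)^\gp$.

\smallskip

The map (E3) is a local isomorphism onto the open set of points whose face is contained in $\tau$. The same holds for $\tilde E$. This is clear for $\Ec$, and the strong topology is compatible with products by the locally compact manifold $B$.

Suppose that $w\in E_\sig$ and $w'\in E_{\sig'}$ have the same image in $X$. By (E3), they come from points $(0_\tau,F)\in E_\tau$ and $(0_{\tau'},F')\in E_{\tau'}$, and these two points are related by (E1) and (E2). Composing, we get a strict morphism over $X$ from a neighborhood of $w'$ to $E_\sig$, which sends $w'$ to $w$. In particular, \emph{$\varphi_\sig$ is an open map}. The same argument, with $i\sig_\R$ in place of $\sig_\C$ and without (E2), applies to $\varphi^\sharp_\sig$.

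The points with face $\{0\}$ are dense in $\tilde E_\sig$. Indeed, a point with face $\tau$ is approached along a holomorphic disc, by moving $q$ with a one-parameter subgroup interior to $\tau$. Once Proposition \ref{Eopen} is proved, it follows that $\Gamma\bs D$ is dense in $X$. Using a real parameter, we see that $D$ is dense in $D^\sharp_\Sig$.
\end{sbpara}

\begin{sbpara}\label{rapid}
Fix nonzero lattice vectors $e_k$ spanning $\sig$, and finitely many nonzero generators $\chi$ of $P(\sig)$. Put
$$f_k(q)=\max\{|\chi(q)|\mid\langle\chi,e_k\rangle>0\}.$$
This function vanishes exactly when $e_k$ lies in the face of $q$. On $\tilde E_\sig$, define
$$\varepsilon_{k,r}(q,F)=d(e_k,F^{-1})\,|\log f_k(q)|^r,$$
with value $0$ where $f_k(q)=0$.

\emph{These functions are continuous for the strong topology.} In fact, on an analytic space mapping into $\tilde E_\sig$, the holomorphic section $e_k\bmod F^{-1}$ vanishes on the zero set of $f_k$. By the Nullstellensatz, it is locally $O(f_k^\alpha)$ for some $\alpha>0$.

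Let $w=(0_\sig,F)\in E_\sig$. Let $U_n(w)$ be the set of points of $\tilde E_\sig$ which are within distance $1/n$ of $w$, for a fixed metric on $\Ec_\sig$, and which satisfy $\varepsilon_{k,r}<1/n$ for all $k$ and all $r\le n$. This is an open neighborhood of $w$. A sequence tends to $w$ \emph{rapidly} if it eventually lies in each $U_n(w)$.

Suppose that $(\be(z_\la)0_\tau,F_\la)$ tends rapidly to $w$. Put $Y_\la=\operatorname{Im}z_\la$, and suppose that $\langle\chi,Y_\la\rangle\to\infty$ for all $\chi$; this is automatic if $\tau=\{0\}$. Then we can write $Y_\la=\sum c_{\la,k}e_k$ with all $c_{\la,k}\to\infty$, and we have $f_k\le\exp(-2\pi c_{\la,k})$. Hence \emph{$\exp(iY_\la)F_\la$ is a degenerating sequence}.
\end{sbpara}

\begin{sbprop}\label{Eopen}
$E_\sig$ is open in $\tilde E_\sig$.
\end{sbprop}

\begin{proof}
By (E3), it is enough to show that $U_n(w)\subset E_\sig$ for large $n$, where $w=(0_\sig,F)\in E_\sig$. Otherwise there is a sequence $(\be(z_\la)0_\tau,F_\la)\notin E_\sig$ tending rapidly to $w$, with $\tau$ fixed. Of the conditions in \ref{facts}, only membership in $D$ can fail. So, by adding suitable large elements of $\tau$ to $Y_\la=\operatorname{Im}z_\la$, we can arrange that $\exp(iY_\la)F_\la\notin D$ and that all $\langle\chi,Y_\la\rangle\to\infty$. This contradicts \ref{rapid} and Proposition \ref{rescale}.
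\end{proof}

\begin{sbpara}\label{shrink}
From now on we shrink the $U_n(w)$ so that they lie in $E_\sig$. In case (B), we shrink them further so that $\spl_W(\exp(i\operatorname{Im}z)F')$ stays in a compact set for $(\be(z),F')\in U_n(w)$.

This is possible for the following reason. The map $\spl_W$ extends continuously to $E^\sharp_{\sig,[:]}$, by \cite{KNU} Theorem 4.5.5 and Proposition 3.4.8 (and 4.14.5 for real coefficients). Since $E^\sharp_{\sig,[:]}\to E^\sharp_\sig$ is proper, $\spl_W$ is bounded near $w$ in $E^\sharp_\sig$. Finally, the compact torus, acting on $q$ alone, fixes $w$, so $w$ has a basis of invariant neighborhoods in $E_\sig$. This is our only use of the continuity of the CKS map, and it is not needed in case (A).
\end{sbpara}

\begin{sbprop}\label{sep}
Let $\sig,\sig'\in\Sig$. Let $(\be(z_\la),F_\la)$ and $(\be(z'_\la),F'_\la)$ tend rapidly to $(0_\sig,F)\in E_\sig$ and $(0_{\sig'},F')\in E_{\sig'}$, with $\operatorname{Re}z_\la$ and $\operatorname{Re}z'_\la$ bounded. Assume that
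$$\gamma_\la\exp(z_\la)F_\la=\exp(z'_\la)F'_\la,\qquad\gamma_\la\in\Gamma.$$
Then, on a subsequence, $\gamma_\la$ is a constant $\gamma$ with $\gamma\sig=\sig'$, and $z'_\la-\gamma z_\la$ converges to an element $c\in\sig'_\C$ with $\gamma F=\exp(c)F'$.
\end{sbprop}

\begin{proof}
We may assume that the real parts converge. Absorbing them into $F_\la$ and $F'_\la$ gives two degenerating sequences. Apply Theorem \ref{finite} to $\Gamma_1$ in case (A), and Proposition \ref{finiteB} in case (B). We get $\gamma$ and $u_\la$ such that $z_\la-iu_\la$ and $z'_\la-i\gamma u_\la$ have limits $b\in\sig_\C$ and $b'\in\sig'_\C$.

Multiply the given equation by $\exp(-i\gamma u_\la)$ and pass to the limit. We obtain $\gamma\exp(b)F=\exp(b')F'$. Both $\gamma\sig$ and $\sig'$ generate nilpotent orbits with this point, and they share the interior point $\gamma u_\la$. So they are equal. Take $c=b'-\gamma b$.
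\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss:pfmain}

\begin{sbpara}\label{haus}
Let $w=(0_\sig,F)\in E_\sig$ and $w'=(0_{\sig'},F')\in E_{\sig'}$. Every point of $X$ or of $D^\sharp_\Sig$ is the image of a point of this form.

Suppose that the open sets $\varphi_\sig(U_n(w))$ and $\varphi_{\sig'}(U_n(w'))$ meet for every $n$. By density they meet in $\Gamma\bs D$. We get sequences as in Proposition \ref{sep}, where the real parts are made bounded by using the lattices. That proposition gives $\varphi_\sig(w)=\varphi_{\sig'}(w')$. This proves (3).

The same argument, with $\gamma_\la=1$ and with $z_\la,z'_\la$ purely imaginary, shows that $D^\sharp_\Sig$ is Hausdorff. Let $O_n$ and $O'_n$ be the images in $D^\sharp_\Sig$ of $U_n(w)\cap E^\sharp_\sig$ and $U_n(w')\cap E^\sharp_{\sig'}$. For some $n$, only finitely many $\gamma\in\Gamma$ satisfy $\gamma O_n\cap O'_n\ne\emptyset$. Otherwise we could choose the $\gamma_\la$ in Proposition \ref{sep} pairwise distinct. This proves (1) for $D^\sharp_\Sig$.
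\end{sbpara}

\begin{sbpara}\label{stab}
Assume strong compatibility. Let $p=(\sig,Z)\in D_\Sig$, $F\in Z$ and $w=(0_\sig,F)$. Suppose that $\gamma_\la\in\Gamma_p$ lie in distinct cosets of $\Gamma(\sig)^\gp$. Write $\gamma_\la F=\exp(c_\la)F$ with $c_\la\in\sig_\C$. Changing representatives, we may assume that $\operatorname{Re}c_\la$ is bounded.

If $Y_\la$ is chosen deep enough in $\sig$, both $(\be(iY_\la),F)$ and $(\be(c_\la+i\gamma_\la Y_\la),F)$ converge to $w$ in the analytic space $\toric_\sig\times\{F\}\subset\tilde E_\sig$. Hence they tend to $w$ rapidly. This contradicts Proposition \ref{sep}, so $\Gamma_p/\Gamma(\sig)^\gp$ is finite.

If $\Gamma$ is neat and $\gamma\in\Gamma_p$, some power $\gamma^n$ lies in $\exp(\sig_\R)$. So $\gamma$ is unipotent, and $\log\gamma=n^{-1}\log\gamma^n\in\sig_\R$. Thus $\Gamma_p=\Gamma(\sig)^\gp$.
\end{sbpara}

\begin{sbpara}\label{chart}
We construct charts. By (N1), $\sig_\C\cap F^0=0$. The stabilizer of $F$ in the vector group $\sig_\C$ is algebraic, so it is trivial. Choose a submanifold $P\subset\Dc$ through $F$ and a neighborhood $U$ of $0$ in $\sig_\C$ such that $(a,F')\mapsto\exp(-a)F'$ is an open immersion $U\times P\to\Dc$. Put
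$$C=E_\sig\cap(\toric_\sig\times P).$$
Then (E1) gives an open immersion $U\times C\to E_\sig$. Hence $C\to X$ is open.

The space $C$ is a log manifold. Indeed, let $(n_k)$ and $(\chi_k)$ be dual bases of $\Gamma(\sig)^\gp$ and $P(\sig)^\gp$. The log differential form $\sum d\log\chi_k\otimes n_k$, with values in the bundle $\fg_\C/F^{-1}$, vanishes at a log point $(q,F')$ exactly when the face of $q$ lies in $F'^{-1}$. By Proposition \ref{Eopen}, $C$ is open in this zero set in $\toric_\sig\times P$.

\smallskip

{\bf Claim.} If $\Gamma_p=\Gamma(\sig)^\gp$, then $\varphi_\sig$ is injective on $C\cap U_n(w)$ for large $n$.

\smallskip

An open map from a Hausdorff space is injective if it is injective over a dense subset of the target. So, if the claim fails, there are sequences $(\be(z_\la),F_\la)\ne(\be(z'_\la),F'_\la)$ in $C$ as in Proposition \ref{sep}, both tending rapidly to $w$. The resulting $\gamma$ lies in $\Gamma_p$, and we absorb it into $z_\la$. Then $c_\la=z'_\la-z_\la$ converges to an element fixing $F$, that is, to $0$. Since $\exp(-c_\la)F_\la=F'_\la$ and both points lie in $P$, we get $c_\la=0$ for large $\la$. This contradiction proves the claim.

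Replace $C$ by $C\cap U_n(w)$. Then $C\to X$ is an open embedding. By \ref{elem}, followed by the projection $U\times C\to C$, the induced map from the preimage of $\varphi_\sig(C)$ in any $E_{\sig'}$ to $C$ is a morphism of log ringed spaces. Hence the structure sheaf and the log structure of $X$ restrict to those of $C$.

For neat $\Gamma$, this shows that $X$ is a log manifold. The result applies to the group $\Gamma(\sig)^\gp$ and the faces of $\sig$, with the same charts. This gives the neat case of (4).

For general $\Gamma$, the finite group $A=\Gamma_p/\Gamma(\sig)^\gp$ acts on $\Gamma(\sig)^\gp\bs D_\sig$. Let $O$ be the intersection of the $A$-translates of the image of $U_n(w)$. For large $n$, Proposition \ref{sep} shows that the open map $A\bs O\to X$ is injective over $\Gamma\bs D$. It is therefore an open embedding. By \ref{elem}, the sections of the two sheaves on its image are the $A$-invariant sections on $O$. This completes (4).
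\end{sbpara}

\begin{sbpara}\label{ratio}
We complete (1) and (2). Let $*$ be $[:]$ or $\val$. Repeat \ref{chart} with $i\sig_\R$ in place of $\sig_\C$, with a real submanifold $P$, and with $\gamma_\la=1$. We obtain subsets $C^\sharp\subset E^\sharp_\sig$ which map homeomorphically onto open sets covering $D^\sharp_\Sig$.

As a set, $E^\sharp_{\sig,*}$ is the fiber product of $E^\sharp_\sig$ and $D^\sharp_{\Sig,*}$ over $D^\sharp_\Sig$. The elementary maps are strict, so they lift continuously to the $*$-spaces. Hence the part of $D^\sharp_{\Sig,*}$ over $\varphi^\sharp_\sig(C^\sharp)$ injects continuously into the Hausdorff space $E^\sharp_{\sig,*}$. As $D^\sharp_\Sig$ is Hausdorff, so is $D^\sharp_{\Sig,*}$. Properness of the action now follows from the equivariant map to $D^\sharp_\Sig$. Quotients by proper actions are Hausdorff, and stabilizers are finite. This gives (1) and (2).
\end{sbpara}

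\begin{sbpara}
We prove (5). A point of $E_\sig^{\log}$ is a point $(q,F')$ of $E_\sig$ together with $\theta\in\sig_\R/\Gamma(\sig)^\gp$ such that $q=\be(\theta)|q|$. The map
$$\sig_\R\times E^\sharp_\sig\to E_\sig^{\log},\qquad(\theta,v)\mapsto(\theta\cdot v,\theta)$$
is a covering. So $(\theta,v)\mapsto\varphi^\sharp_\sig(v)$ induces a continuous open map $E_\sig^{\log}\to\Gamma\bs D^\sharp_\Sig$. These maps are compatible with the elementary maps. By the product decomposition $U\times C$, their restrictions to the charts glue to a continuous open map $X^{\log}\to\Gamma\bs D^\sharp_\Sig$ over $X$.

Over $p$, this map sends $\theta\in\sig_\R/\Gamma(\sig)^\gp$ to the class of $(\sig,\exp(i\sig_\R+\theta)F)$. It is bijective on this fiber, because $\sig_\C$ acts simply transitively on $Z$ and $\Gamma_p=\Gamma(\sig)^\gp$. Hence it is a homeomorphism. Theorem \ref{main} is proved. \qed
\end{sbpara}

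\subsection{Moduli of $G$-log mixed Hodge structures}\label{ss:moduli}

Assume that $\Gamma$ is neat and strongly compatible with $\Sig$.

\begin{sbpara}\label{type}
Let $\mathcal B(\log)$ be the category of spaces which are locally subsets of fs log analytic spaces with the strong topology. For $S$ in this category, we take $G$-log mixed Hodge structures ($G$-LMH) on $S$ with $\Gamma$-level structure as in \cite{KNU} 4.11.1, with real local systems in place of rational ones.

Let $s\in S$. Choose $t\in s^{\log}$ and a trivialization at $t$ belonging to the level structure. We get a local monodromy cone $\kappa\subset\fg$, and each specialization $\cO^{\log}_{S,t}\to\C$ gives a Hodge filtration $F$. The object is \emph{of type $(h_0,\Sig)$} if, for all these choices, $F\in\Dc$ and there is $\sig\in\Sig$ with the following properties: $\kappa\subset\sig$, the cone $\kappa$ meets the interior of $\sig$, and $(\sig,F)$ generates a nilpotent orbit.

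Thus the minimality of $\sig$, used in \cite{KNU} 4.11.4, is made part of the definition. Since $\Sig$ is a weak fan, $\sig$ is unique.
\end{sbpara}

\begin{sbthm}\label{moduli}
On $\mathcal B(\log)$, the log manifold $\Gamma\bs D_\Sig$ represents the functor of isomorphism classes of $G$-LMH with $\Gamma$-level structure of type $(h_0,\Sig)$.
\end{sbthm}

\begin{proof}
On $\Ec_\sig^{\log}$ there is a tautological local system with monodromy $\Gamma(\sig)^\gp$. It has the filtration $\exp(z)F$, where $z=(2\pi i)^{-1}\log q$ is a local section of $\sig_\R\otimes\cO^{\log}$. Over $E_\sig$ this is an object of type $(h_0,\Sig)$, and the elementary maps preserve it.

An automorphism of an object is given at $t$ by some $\gamma\in\Gamma$ which centralizes $\kappa$ and fixes $F$. Then $\gamma$ fixes a point $e^{iN}F\in D$ with $N\in\kappa$, so $\gamma$ has finite order and is trivial. Hence the objects on the charts $C$ glue to an object on $X$. It remains to show that an object on $S$ is, near each $s\in S$, its pullback by a unique morphism.

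\emph{Uniqueness.} The object determines the image $p$ of $s$. Let $(q_l,F_l)$, $l=1,2$, be two morphisms to the chart at $p$ with isomorphic pullbacks. At $t$, the isomorphism is an element of $\Gamma_p=\Gamma(\sig)^\gp$, which we absorb into the branch of $z_1$. The monodromies agree, so $a=z_2-z_1$ lies in $\sig_\R\otimes\cO_{S,s}$, and $\exp(-a)F_1=F_2$. Since $F_1(s)=F_2(s)$, we have $a(s)=0$. The open immersion $U\times P\to\Dc$ then gives $a=0$.

\emph{Existence.} Let $\sig$ be the cone at $s$. The dual of the monodromy is a homomorphism $P(\sig)\to(M_S/\cO_S^\times)_s$. Lifting it to $M_S$, we get $q:S\to\toric_\sig$ near $s$, with $q(s)=0_\sig$. The vector bundle attached to $V$ is $\exp(z)(\cO_S\otimes V)$ (\cite{KU} Section 2.3). So the Hodge filtration is $\exp(z)F$, for an exact $\otimes$-filtration $F$ on the $\cO_S\otimes V$. Near $s$, this filtration is a $G(\cO_S)$-translate of $F(s)$ (\cite{SR} IV 2.2, 2.4). Our object is thus the pullback of the tautological one by a morphism $(q,F):S\to\Ec_\sig$, with $(q,F)(s)\in E_\sig$. It is enough to prove the following.

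\smallskip

{\bf Claim.} The set $(q,F)^{-1}(E_\sig)$ is open in $S$.

\smallskip

By the definition of the strong topology, we may assume that $S$ is analytic. By (E3), we may work near a point $s$ of this set with $q(s)=0_\sig$. By Proposition \ref{Eopen}, it suffices to show that a neighborhood of $s$ maps into $\tilde E_\sig$.

Suppose not. By curve selection, we may assume that $S$ is a disc with coordinate $u$ and center $s$, with the following properties for $u\ne0$: the sheaf $M_S/\cO_S^\times$ and the monodromy cone $\kappa$ are constant, and the face $\tau$ of $q(u)$ is not contained in $F(u)^{-1}$. The interior of $\kappa$ lies in the interior of $\tau$.

Consider the order of vanishing at $0$, on the face of $(M_S/\cO_S^\times)_0$ formed by the elements which do not vanish identically. Extend it to a homomorphism $(M_S/\cO_S^\times)_0\to\N$ with trivial kernel. Its monodromy logarithm $N$ is interior to $\sig$. With this choice, specializations at $u=e^{2\pi i\zeta}$ are given by $e^{\zeta N}F_1(u)$, where $F_1(u)=\exp(c(u))F(u)$ for a holomorphic map $c:S\to\sig_\C$.

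For each $\zeta$, the type condition supplies a cone $\sig'\in\Sig$ which contains the interior of $\kappa$ in its interior and satisfies
$$e^{-\zeta N}\sig'\subset F_1(e^{2\pi i\zeta})^{-1}.$$
The set $\Sig$ is countable, since $\Gamma$ is. So one $\sig'$ occurs for uncountably many $\zeta$, and the displayed inclusion holds for that cone and all $\zeta$. Replace $\zeta$ by $\zeta+n$ with $n\in\Z$. The condition is polynomial in $n$, so $e^{-\zeta N}\sig'\subset F_1(u)^{-1}$ holds for independent $\zeta$ and $u$.

Take $u=0$ and $F''=e^{iyN}F_1(0)$ with $y\gg0$. Then $\sig'\subset F''^{-1}$, and $(\tau,F'')$ generates a nilpotent orbit. By (N4), applied to an interior element of $\kappa$, so does $(\sig',F'')$. Hence $\sig'=\tau$. This gives $\tau\subset F(u)^{-1}$, a contradiction.
\end{proof}

\subsection{Examples}

\begin{sbpara}
Both cases of \ref{hyp} contain groups to which \cite{KNU} Theorem 4.6.1 does not apply.

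For (A), take a discrete subgroup of $\SL(2,\R)$ which has a unipotent element other than $1$ and an element of transcendental trace. Let it act through $\mathrm{Sym}^3$ on the period domain with Hodge numbers $(1,1,1,1)$, and let $\Sig$ consist of $\{0\}$ and all $\Gamma$-rational rays. This group is not semi-arithmetic for any rational structure on $G$.

For (B), take the product of $\GL(2)$ with the group $E^\times\ltimes E$ of \cite{KNU} Remark 1.5.12, where $E$ is a real quadratic field. Let $\Gamma$ be the graph of a homomorphism from a free congruence subgroup of $\SL(2,\Z)$ onto an infinite group of units of $E$. It is semi-arithmetic and acts properly on $D$, but no subgroup of finite index lies in $G'$.
\end{sbpara}

\begin{sbprop}\label{counter}
There are an $\R$-polarizable $(G,h_0)$, a neat discrete subgroup $\Gamma$ of $G(\R)$ acting properly on $D$, and a strongly compatible fan $\Sig$, such that $\Gamma\bs D_\Sig$ is not Hausdorff.
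\end{sbprop}

\begin{proof}
Let $G=\GL(2)\times(\mathbf G_m\ltimes\mathbf G_a)^2$, with the product of the data in \cite{KNU} 4.9.1 and 4.9.2. Then $D=(\C\smallsetminus\R)\times\C^2$. We have $F^{-1}=\fg_\C$ for all $F$, so the strong topology on $E_\sig$ is the usual one.

Let $K$ be a totally real cubic field, embedded in $\R^3$, and let $\epsilon\ne1$ be a totally positive unit. Its three conjugates are distinct and have product $1$. After inverting $\epsilon$ if necessary and ordering the embeddings, we have $\epsilon_3<\epsilon_1<1<\epsilon_2$. Let $\Gamma=\epsilon^\Z\ltimes\cO_K$ act by
$$(z_k)_k\mapsto(\epsilon_k^nz_k+a_k)_k\qquad(n\in\Z,\ a\in\cO_K).$$
On each coordinate we use the matrix $\left(\begin{smallmatrix}\epsilon_k^n&a_k\\0&1\end{smallmatrix}\right)$. All eigenvalues are positive, so $\Gamma$ is neat. The action is proper, since $\operatorname{Im}z_1$ controls $n$ and $\cO_K$ is discrete in $\R^3$.

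Identify $\R^3$ with the Lie algebra of real translations, and put $\mu=\epsilon_3/\epsilon_1<1$. As $K$ is dense in $\R^3$, there is a $\Gamma$-rational cone $\sig$ spanned by $(1,u_-,v_-)$ and $(1,u_+,v_+)$, where
$$u_-<0<u_+,\qquad\mu^{1/2}<v_\pm<\mu^{-1/2}.$$
The element $\epsilon$ multiplies the ratio of the third coordinate to the first by $\mu$. So the cones $\epsilon^n\sig$ meet only in $0$. Together with their faces, they form a strongly compatible fan $\Sig$.

The cone $\sig$ has an interior point $N=(1,0,v)$, and it generates a nilpotent orbit with $F=(0,0,0)\in\Dc$. The classes of $x_n=\exp(i\epsilon_1^{-n}N)F$ converge in $\Gamma\bs D_\Sig$ to the class of this nilpotent orbit. On the other hand,
$$\epsilon^nx_n=(i,0,i\mu^nv)\to(i,0,0)\in D.$$
So one sequence has two different limits.
\end{proof}

\begin{sbrem}
In \cite{KNU} 4.14.7, a Hilbert modular group is shown to have a non-Hausdorff quotient $\Gamma\bs D_\Sig$, for a fan which is described there as strongly compatible. This does not conflict with Theorem \ref{main}. That fan contains nonzero cones whose component in one factor of $\SL(2,\R)^n$ vanishes. The Hilbert modular group injects into each factor, so these cones are not $\Gamma$-rational. What the example shows is that the rationality of the cones in \ref{hyp} (iii) cannot be omitted.
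\end{sbrem}

\end{document}
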